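\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\term}[1]{{\bf #1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ch}{\mathsf{c}}
\newcommand{\sh}{\mathsf{s}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\refl}{\mathsf{R}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ho}{\hat\omega}
\newcommand{\hg}{\hat\gamma}
\newcommand{\eps}{\varepsilon}
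\newcommand{\jp}{\langle p\rangle}
\newcommand{\innprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sharp asymptotics in the Ising slit-strip]{Slit-strip Ising pole functions:\\ sharp rates and complete asymptotic expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ameen, Kyt\"ol\"a, Park, and Radnell proved that the discrete pole functions of the critical Ising model in a lattice slit-strip converge, together with their inner products, when the slit is central and the width~$\ell$ tends to infinity. We find the exact size of the error, for every position of the slit. Away from the tip, the pole functions have complete asymptotic expansions, with an explicit leading correction of order $\ell^{-1}\log\ell$. In their mode coefficients, the logarithms of all orders sum to one explicit power of~$\ell$. The matrix of coefficients of the first $M$ modes converges in operator norm if and only if $M=o(\ell)$, and we determine the order of that error as well. Inner products of two pole functions converge at the slower rate $\ell^{-1/2}$, with an explicit constant. The proofs are based on a matrix Wiener--Hopf factorization.
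\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Discrete holomorphic functions in the slit-strip}

Conformal invariance of the critical planar Ising model is proved through s-holomorphic functions with Riemann boundary values \cite{Smirnov,CS,CHI}. The same functions encode the transfer matrix \cite{HKZ}. Ameen, Kyt\"ol\"a, Park, and Radnell \cite{AKPR} studied them in the slit-strip, the geometry which describes fusion in boundary conformal field theory. They constructed \emph{discrete pole functions}, which grow like a prescribed mode in one of the three extremities and decay in the other two. Their main theorem states that these converge on compact subsets to continuum pole functions, as the width $\ell$ tends to infinity and the slit tends to the middle of the strip. They deduced the convergence of inner products on the cross-section through the tip. Such inner products are the input of the recursion for the Ising fusion coefficients in \cite{AKP}.

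The proof in \cite{AKPR} uses compactness. It gives no rate, and it treats one mode at a time.

\subsection*{Finite size corrections at the tip of a slit}

For discrete Green's functions, the effect of a reentrant corner on the rate of convergence was studied by Bene\v{s} \cite{Benes}. For critical lattice models, St\'ephan and Dubail \cite{SD} argued by conformal perturbation theory that a corner of angle $2\pi$ produces corrections of order $\ell^{-1}\log\ell$. They confirmed this by an exact calculation of the ground state overlap for XX and Ising chains cut into equal halves. For critical dense polymers, Cauchy determinants give such overlaps for any position of the cut \cite{PMR}. As noted there, the factorization behind that calculation fails for the XX chain with free ends.

\subsection*{Results}

We allow the slit to be at any position whose distance from the walls is at least a fixed fraction of the width. Put $\delta=1/\ell$. Let $P_A^\delta$ be the rescaled discrete pole function with label $A$, let $P_A^0$ be the continuum one, and let $\mu_A^0$ be the vertical growth exponent of its singular mode. Set
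\[ \kappa=\frac{1}{2\sqrt2\,\pi}. \]
We prove the following.
\begin{itemize}
\item Away from the tip, and uniformly up to the rest of the boundary,
\[ P_A^\delta=P_A^0+\kappa\,\frac{\log\ell}{\ell}\,(\partial_y-\mu_A^0)P_A^0+\OO(\ell^{-1}). \]
The correction term never vanishes identically, and the expansion continues to all orders (Theorem~\ref{thm:pole}). To this order, the lattice slit behaves as if it were shorter by $\kappa\log\ell$ lattice spacings.
\item Each mode coefficient of a pole function is an explicit power of $\ell$ times an asymptotic series in $1/\ell$ without logarithms (Theorem~\ref{thm:coef}).
\item On the first $M$ modes, the operator norm of the error in the coefficient matrix has exact order $\frac M\ell\log(2+\frac\ell M)$, from constant $M$ up to the lattice cutoff (Theorem~\ref{thm:norm}).
\item The error in the inner product of two pole functions is asymptotically $\ell^{-1/2}$ times a nonzero explicit constant times the product of their singularity coefficients at the tip (Theorem~\ref{thm:pp}).
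\end{itemize}

\subsection*{Organization of this article}
\begin{description}
\item[Section~\ref{sec:functions}] We define the continuum and discrete functions, and parametrize the lattice modes in a form suited to contour integration.
\item[Section~\ref{sec:WH}] We factorize a $2\times2$ matrix symbol uniformly in the width, and obtain one integral formula for both kinds of pole functions. All logarithms come from a scalar factor.
\item[Section~\ref{sec:limit}] We state and prove the four theorems.
\end{description}

\subsection*{Novelty}

The objects of Section~\ref{sec:functions} are those of \cite{AKPR}, and the bilinear identity~\eqref{eq:face} is the polarization of Smirnov's identity for the integral of the square \cite{Smirnov,CS}. The Wiener--Hopf method is classical \cite{Noble,GK,CG}. Removing a scalar factor and perturbing around a model problem is a standard strategy for Riemann--Hilbert problems \cite{DZ}. That a slit should generate the order $\ell^{-1}\log\ell$ is the prediction of \cite{SD}. To our knowledge, the theorems of Section~\ref{sec:limit} are new even for a central slit. We do not treat slits which approach a wall, nor the ground state overlap itself.

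\section{Continuum and discrete pole functions}\label{sec:functions}

This section recalls the functions of \cite{AKPR}, rescaled so that the strip has unit width. A superscript $\delta$ refers to the lattice and a superscript $0$ to the continuum. We omit it in formulas that hold for both.

\subsection{The slit-strip}

Fix integers $a<0<b$, and put
\[ \ell=\ell_\rT=b-a,\quad \ell_\rL=-a,\quad \ell_\rR=b,\quad \delta=1/\ell,\quad \alpha_\star=\ell_\star/\ell\qquad(\star\in\{\rT,\rL,\rR\}). \]
Throughout, $\eta>0$ is fixed, $\alpha_\rL,\alpha_\rR\ge\eta$, and $\ell$ is large enough in terms of $\eta$. Constants $c,C>0$ may depend on $\eta$ and on data declared to be fixed, but not otherwise on $a,b$. In explicit formulas we treat $\alpha_\rL$ and $\delta$ as independent real parameters.

Write $z=x+\ii y$. Let $\bS_\star=\{x_\star\le x\le x_\star+\alpha_\star\}$, where $x_\rT=x_\rL=-\alpha_\rL$ and $x_\rR=0$. The \term{slit-strip} is the interior of $\bS_\rT$ with $\ii(-\infty,0]$ removed.

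With $\lambda=e^{\ii\pi/4}$, we write a complex function as $F=\lambda^{-1}u+\lambda v$ with $u,v$ real, and identify it with the column vector $(u,v)$. \term{Riemann boundary values} mean that $v=0$ on left boundaries and $u=0$ on right boundaries. A function on the slit-strip is a pair of functions $(u_\rL,v_\rL)$ on $\bS_\rL$ and $(u_\rR,v_\rR)$ on $\bS_\rR$. On the line $x=0$, define its \term{trace} and \term{jump} by
\[ \mathbf t=(u_\rL,v_\rR),\qquad \mathbf j=(u_\rL-u_\rR,\;v_\rR-v_\rL). \]
The boundary condition on the slit and the matching condition above it then read
\begin{equation}\label{eq:slit}
\mathbf t(y)=0\quad\text{for }y<0,\qquad\qquad \mathbf j(y)=0\quad\text{for }y>0 .
\end{equation}
The inner product is $\innprod{F}{F'}=\int_{-\alpha_\rL}^{\alpha_\rR}(uu'+vv')\,\ud x$, taken on the cross-section $y=0$. We write $\refl(u,v)=(u,-v)$ and $\sigma(u,v)=(v,u)$.

\subsection{Continuum functions}

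Let $\cK=\{\frac12,\frac32,\dots\}$. For $k\in\pm\cK$, define the \term{mode}
\[ E^0_{\star;k}(z)=\alpha_\star^{-1/2}\lambda^{-1}\exp\big(-\ii\pi k(z-x_\star)/\alpha_\star\big) \]
on $\bS_\star$, and extend it by zero. For each $\star$, the modes form an orthonormal basis on the cross-section of $\bS_\star$. A \term{label} is a pair $A=(\star,k)$ with $k\in\cK$. Its \term{singular mode} and exponent are
\[ E_A=E_{\rT;k},\quad\mu_A^0=\pi k\quad(\star=\rT);\qquad E_A=E_{\star;-k},\quad\mu_A^0=-\pi k/\alpha_\star\quad(\star=\rL,\rR). \]

The \term{pole function} $P_A^0$ is holomorphic in the slit-strip, has Riemann boundary values away from the tip, is $\OO(|z|^{-1/4})$ at the tip, and is such that $P_A^0-E_A^0\to0$ in all three extremities. There is at most one such function. Indeed, the difference $F$ of two of them has $F^2\,\ud z=-|F|^2|\ud z|$ along the boundary, so Cauchy's theorem forces $F$ to vanish there, and hence everywhere. Existence is part of Proposition~\ref{prop:integral}. For $\alpha_\rL=\frac12$, the pure pole functions of \cite[Section~2.3]{AKPR} have these properties.

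\subsection{Discrete functions}

Discrete functions live on the midpoints of the edges of $\delta\mathbb Z^2$, with the edges on the slit doubled. On the cross-section we regard them as step functions. Let $t=\sqrt2-1$. In the coordinates $(u,v)$, a function is \term{s-holomorphic} if on each face, with edges $\mathrm N,\mathrm E,\mathrm S,\mathrm W$,
\begin{equation}\label{eq:shol}
\begin{aligned}
(u+tv)(\mathrm N)&=(u+tv)(\mathrm W),&\qquad (v+tu)(\mathrm N)&=(v+tu)(\mathrm E),\\
(u-tv)(\mathrm S)&=(u-tv)(\mathrm W),& (v-tu)(\mathrm S)&=(v-tu)(\mathrm E).
\end{aligned}
\end{equation}
Multiply these equations by the same ones for a second solution $(u',v')$, and use $1-t^2=2t$. This gives
\begin{equation}\label{eq:face}
(uu'-vv')(\mathrm N)-(uu'-vv')(\mathrm S)=(uv'+vu')(\mathrm W)-(uv'+vu')(\mathrm E).
\end{equation}

\subsubsection*{The spectral parameter}
For complex $p$, define, with principal branches,
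\[ Q=\frac{\delta p}{\sqrt2},\qquad \sin\phi=Q,\qquad \tanh\frac\gamma2=\frac Q{\sqrt2},\qquad \tan\frac\omega2=\frac{\tan\phi}{\sqrt2}. \]
The functions $\phi,\gamma,\omega$ are odd, and holomorphic for $Q\notin(-\infty,-1]\cup[1,\infty)$. Both $\phi$ and $\omega$ have positive imaginary part when $\Im Q>0$. With $\ch=\cosh(\gamma/2)$ and $\sh=\sinh(\gamma/2)$ we have
\begin{equation}\label{eq:trig}
\sh=\sin\frac\omega2,\qquad \ch\sin\phi=\sqrt2\,\sh,\qquad \ch\cos\phi=\cos\frac\omega2,\qquad \frac{\ud\omega}{\ud Q}=\frac{\sqrt2\,\ch^2}{\cos\phi}.
\end{equation}
Put $\ho=\ell\omega$ and $\hg=\ell\gamma$. These are analytic in $\delta$ at $\delta=0$, where $\ho=\hg=p$, $\phi=0$, and $\ch=1$. Define
\[ \Phi_p(s,y)=e^{\hg y}\big(\cos(\ho s+\phi_1),\,-\sin(\ho s+\phi_2)\big), \]
where $(\phi_1,\phi_2)$ equals $(\phi,0)$ on vertical edges and $(0,\phi)$ on horizontal edges.

\begin{lem}\label{lem:modes}
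The functions $\Phi_p(x-x_\star,y)$ and $\sigma\Phi_p(\alpha_\rR-x,y)$ solve \eqref{eq:shol}. On each edge, their products with $\ch/\cos\phi$ are rational in $p$, with poles only at $Q=\pm\sqrt2$. For $k\in\pm\cK$ with $|k|<\ell_\star$, let $p$ be the real solution of $\alpha_\star\ho+\phi=\pi k$. Then
\[ E^\delta_{\star;k}=\Big(\alpha_\star+\frac{\delta}{\sqrt2\,\ch^2}\Big)^{-1/2}\Phi_p(x-x_\star,y) \]
has Riemann boundary values on $\bS_\star$ and has unit norm.
\end{lem}
\begin{proof}
Consider a function proportional to $e^{\hg y}$. Let $(u,v)$ be its amplitude on a horizontal edge, and $(u_\pm,v_\pm)$ its amplitudes on the vertical lines to the right and to the left. Then \eqref{eq:shol} is equivalent to
\[ (u,v)=(\ch u_--t\sh v_-,\;\ch v_--t^{-1}\sh u_-)=(\ch u_+-t^{-1}\sh v_+,\;\ch v_+-t\sh u_+). \]
For $\Phi_p$, these equations follow from \eqref{eq:trig}, the addition formulas, and $\sqrt2-t=t^{-1}-\sqrt2=1$. The second function is a mirror image of the first. Rationality follows by iterating the same equations from the wall, since $\ch^2$, $\ch\sh$, $\sh^2$, and $e^{\pm\gamma}$ are rational with poles only at $Q=\pm\sqrt2$.

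The condition on the right wall is $\cos(\alpha_\star\ho+\phi)=0$. With $n=\ell_\star$, the remaining claim follows from
\[ \sum_{m=1/2}^{n-1/2}\big(\cos^2m\omega+\sin^2(m\omega+\phi)\big)=n+\frac{\sin\phi\,\sin n\omega\,\sin(n\omega+\phi)}{\sin\omega}=n+\frac1{\sqrt2\,\ch^2}.\qedhere \]
\end{proof}

These are the rescaled vertical translation eigenfunctions of \cite[Section~3.3]{AKPR}. They form orthonormal bases, and $\refl E_{\star;k}=E_{\star;-k}$ on the cross-section.

For a label $A=(\star,k)$ with $k<\ell_\star$, let $\mu_A^\delta$ be the value of $p$ belonging to $E_A^\delta$. Define $\bb_A\in\bR^2$ by requiring that on the line $x=0$, approached from within $\bS_\star$,
\[ E_A(\ii y)=\ch(\mu_A)\,e^{\hg(\mu_A)y}\,\bb_A . \]
For $\star=\rL$ and $\star=\rR$ we have, respectively, $\bb_A=(0,\pm\beta)$ and $\bb_A=(\beta,0)$, where
\begin{equation}\label{eq:beta}
\beta^2=\frac{\cos^2\phi}{\ch^2}\Big(\alpha_\star+\frac\delta{\sqrt2\,\ch^2}\Big)^{-1}.
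\end{equation}
Since $|\phi|\le C|\omega|$, the quantization condition gives, uniformly in $k$,
\begin{equation}\label{eq:mu}
|\omega(\mu_A^\delta)|=\frac{\pi k}{\ell_\star}\big(1+\OO(\delta)\big),\qquad \frac{\mu_A^\delta}{\mu_A^0}=1+\OO(k\delta),\qquad \bb_A^\delta=\bb_A^0+\OO(k\delta),
\end{equation}
and $|\mu_A^\delta|\asymp k$. For fixed $A$, both $\mu_A^\delta$ and $\bb_A^\delta$ are analytic in $\delta$ at $0$.

\subsubsection*{Discrete pole functions}
We use one further result of \cite[Section~3.4]{AKPR}, valid for all $a<0<b$. There is exactly one s-holomorphic function $P_A^\delta$ on the lattice slit-strip with Riemann boundary values such that $P_A^\delta-E_A^\delta$ is bounded. Equivalently, $\innprod{P_A^\delta}{E_B^\delta}$ is $1$ for $B=A$ and $0$ for all other labels $B$. In the notation of that paper, $P_A^\delta(z)=\sqrt\ell\,\mathfrak P_{\star;k}(\ell z)$, and our inner products equal theirs. The remaining inner products of pole functions with modes are the \term{mode coefficients}
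\[ N_{BA}=\innprod{P_A}{\refl E_B}. \]

\section{Wiener--Hopf factorization and integral formulas}\label{sec:WH}

A Fourier transform along the slit turns \eqref{eq:slit} into a factorization problem for a matrix function on $\ii\bR$. We first remove the part of that function which belongs to the infinite slit plane. What remains depends smoothly on $\delta$.

\subsection{The symbol}

Define
\[ G=\begin{pmatrix}1&\rho_\rR\\ \rho_\rL&1\end{pmatrix},\qquad \rho_\star=\frac{\sin(\alpha_\star\ho)}{\cos(\alpha_\star\ho+\phi)}. \]
For $\delta>0$ this is a rational function of $p$, and for all $\delta\ge0$,
\begin{equation}\label{eq:det}
\det G=\frac{\cos\phi\,\cos(\ho+\phi)}{\cos(\alpha_\rL\ho+\phi)\cos(\alpha_\rR\ho+\phi)}.
\end{equation}
On the axis $p=\ii\xi$, both $\phi$ and $\ho$ are imaginary, $\sinh|\phi|=|Q|$, and $|\ho|\ge c\min(|\xi|,\ell)$. There we have
\begin{equation}\label{eq:rho}
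\rho_\star=\rho_\infty\,\frac{1-e^{-2\alpha_\star|\ho|}}{1+e^{-2\alpha_\star|\ho|-2|\phi|}},\qquad \rho_\infty:=\ii\sgn(\xi)\,e^{-|\phi|}.
\end{equation}
In particular, $\det G\ge1$ and $G+G^*\ge I$ on the axis.

Let $H^2_>$ and $H^2_<$ be the Hardy spaces of the right and left half-planes. The orthogonal projections of $L^2(\ii\bR)$ onto them are
\[ \cP_\gtrless f(\nu)=\pm\frac1{2\pi\ii}\int_{\ii\bR}\frac{f(p)\,\ud p}{\nu-p}\qquad(\pm\Re\nu>0). \]
Let $\cW$ be the Sobolev space of $f\in L^2(\ii\bR)$ with $f'\in L^2(\ii\bR)$. It is a Banach algebra on which $\cP_\gtrless$ are bounded. Functions in $\cW_\gtrless=\cW\cap H^2_\gtrless$ are continuous on the closed half-plane, vanish at infinity, and have supremum at most $C$ times their norm. We use the same symbols for vector and matrix valued functions. Put
\[ \jp=1+|p|,\qquad \eps(r)=\delta r\log(2+\ell/r). \]
The function $\eps$ is increasing, and $\eps(1)\asymp\delta\log\ell$.

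Call a family $f^\delta(p)$ \term{expandable} if there are functions $f_n(p)$ with the following property. For each $n_0$, both $f_{n_0}$ and $\delta^{-n_0}(f^\delta-\sum_{n<n_0}\delta^nf_n)$ are bounded by a polynomial in $|p|$, the latter for $|p|\le\ell^{1/4}$. Sums and products of expandable families are expandable.

\subsection{Scalar factors}

For $\Re Q>0$, define
\begin{equation}\label{eq:m}
\mm(Q)=\exp\bigg(\frac Q\pi\int_0^\infty\log\Big(1+\frac q{\sqrt{1+q^2}}\Big)\frac{\ud q}{Q^2+q^2}\bigg).
\end{equation}

\begin{lem}\label{lem:m}
The function $\mm$ is continuous and nonzero on $\Re Q\ge0$, with $\mm(0)=1$ and $\mm(\infty)=\sqrt2$. On the imaginary axis, $\mm(Q)\mm(-Q)=1+\tanh|\phi|$. Moreover,
\begin{equation}\label{eq:mlocal}
\log\mm(Q)=-\frac\phi\pi\log Q+\mathsf a(Q),
\end{equation}
where $\mathsf a$ is holomorphic in $|Q|<1$ and $\mathsf a(0)=0$.
\end{lem}
\begin{proof}
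In the variable $Q$, the function $\log(\mm/\sqrt2)$ is the projection $\cP_>$ of the even function $\log\frac12(1+\tanh|\phi|)\in\cW$. This gives the first two sentences. On the axis we have
\[ \log(1+\tanh|\phi|)=|\phi|-\log\cos\phi,\qquad \frac\phi\pi\big(\log Q-\log(-Q)\big)=-|\phi|. \]
Hence $\log\mm(Q)+\frac\phi\pi\log Q$ agrees there with $-\log\cos\phi-\log\mm(-Q)+\frac\phi\pi\log(-Q)$, which is holomorphic in the left half-disc. Morera's theorem completes the proof.
\end{proof}

The function $\rho_\infty$ jumps at $\xi=0$, so we smooth it. Fix a smooth odd real function $\varsigma(\xi)$ equal to $\sgn\xi$ for $|\xi|\ge1$, and put $\chi=\varsigma-\sgn$. For $\Re p\ge0$, let
\[ \LL(p)=\log p+\cP_>[\ii\pi\chi](p)=\frac12\int\varsigma'(\xi)\log(p-\ii\xi)\,\ud\xi . \]
This is smooth up to the axis, equals $\log p+\OO(1/p)$ at infinity, and satisfies $\LL(\ii\xi)-\LL(-\ii\xi)=\ii\pi\varsigma(\xi)$. Define
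\[ d(p)=2^{1/4}\,\mm(Q)^{-1/2}\exp\cP_>\big[\tfrac\ii2\chi\phi\big](p),\qquad \ww(p)=e^{\LL(p)/4}(1+Q)^{-1/4}, \]
\[ D_>(p)=d(p)\,\ww(p)^{\sigma},\qquad D_<(p)=d(-p)\,\ww(-p)^{-\sigma}. \]
Here $\ww^\sigma=\ww\Pi_++\ww^{-1}\Pi_-$, with $\Pi_\pm=\frac12(I\pm\sigma)$. By Lemma~\ref{lem:m}, on the axis,
\begin{equation}\label{eq:D}
D:=D_<D_>=\sqrt{2\cos\phi}\;e^{\ii\varsigma\phi/2}\bigg(e^{\ii\pi\varsigma/4}\Big(\frac{1-Q}{1+Q}\Big)^{1/4}\bigg)^{\sigma}.
\end{equation}
This is smooth in $(\xi,\delta)$ and has positive determinant. For $|\xi|\ge1$ it equals $I+\rho_\infty\sigma$, because $1+\rho_\infty$ has squared modulus $2\cos\phi\,e^{-|\phi|}$ and argument $\sgn(\xi)(\frac\pi4-\frac12\arctan|Q|)$.

For $|Q|<1$, formula \eqref{eq:mlocal} gives
\begin{equation}\label{eq:d}
\log\big(\ell^{\phi/2\pi}d\big)=\frac{\log2}4+\frac\phi{2\pi}\big(\LL-\log\sqrt2\big)-\frac{\mathsf a(Q)}2+\frac\ii{4\pi}\int\chi(\xi)\,\frac{\phi(\ii\xi)-\phi(p)}{p-\ii\xi}\,\ud\xi .
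\end{equation}
The right side is expandable, and equals $\frac14\log2+o(1)$ for $|p|\le\ell^{1/4}$. Therefore $(\ell^{\phi/2\pi}d)^{\pm1}$ are expandable.

\subsection{Matrix factorization}

Set $\tilde G=D_<^{-1}GD_>^{-1}=\ww^\sigma D^{-1}G\,\ww^{-\sigma}$. The factor $d$ has disappeared from the last expression.

\begin{lem}\label{lem:Y}
For small $\delta\ge0$ there are $Y_\gtrless\in I+\cW_\gtrless$, with inverses in $I+\cW_\gtrless$, such that $\tilde GY_>=Y_<$. These four functions have asymptotic power series in $\delta$ in the norm of $\cW$, uniformly in $\alpha_\rL$. Moreover, $Y_\gtrless(\bar p)=\overline{Y_\gtrless(p)}$, and $Y^0_\gtrless=I+\OO(1/p)$ in the closed half-planes.
\end{lem}
\begin{proof}
By \eqref{eq:rho} and \eqref{eq:D}, every derivative of $\tilde G-I$ in $\xi$ and $\delta$ is $\OO(e^{-c|\xi|})$ for $|\xi|\le\ell$. For $|\xi|\ge\ell$, the function $\tilde G-I$ and its $\xi$-derivative are $\OO(e^{-c\ell}/|\xi|)$. Taylor's formula thus gives an asymptotic series $\tilde G^\delta-I\sim\sum_n\delta^nW_n$ in $\cW$, with Schwartz functions $W_n$.

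We claim that the Toeplitz operator $\mathcal Tf=\cP_>[\tilde G^0f]$ is invertible on $H^2_>$. Its symbol is continuous on the compactified line and has positive determinant. A Toeplitz operator with continuous invertible matrix symbol is Fredholm, and its index is, up to sign, the winding number of the determinant \cite{GK,CG}. So it suffices to prove injectivity.

Suppose that $f\in H^2_>$ and $f_<=\tilde G^0f\in H^2_<$. Then $f=-\cP_>[W_0f]$ and $f_<=\cP_<[W_0f]$. We use the identity
\begin{equation}\label{eq:moment}
p\,\cP_\gtrless[F](p)=\cP_\gtrless[pF](p)\pm\frac1{2\pi}\int F(\ii\xi)\,\ud\xi .
\end{equation}
It shows that $pf$ and $pf_<$ are constants plus Hardy functions. At $\delta=0$, the factors $D_\gtrless^{\pm1}$ are $\OO(\jp^{1/4})$. Hence $g=D_>^{-1}f\in H^2_>$ and $G^0g=D_<f_<\in H^2_<$. Orthogonality gives $0=\Re\int g^*G^0g\,\ud\xi\ge\frac12\int|g|^2\,\ud\xi$, so $f=0$. This proves the claim.

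The projection $\cP_>$ commutes with translations, and $\tilde G^0$ has a bounded derivative. Taking difference quotients shows that $\mathcal T$ is also invertible on $\cW_>$. The inverse is continuous in $\alpha_\rL\in[\eta,1-\eta]$, hence uniformly bounded. A Neumann series now gives a unique $Y_>\in I+\cW_>$ with $\cP_>[\tilde G^\delta Y_>-I]=0$, together with its asymptotic series. Put $Y_<=\tilde GY_>$.

Since $\log\det\tilde G\in\cW$, Liouville's theorem gives $\det Y_\gtrless=\exp(\mp\cP_\gtrless\log\det\tilde G)$. This proves the assertions about the inverses. The conjugation symmetry follows from uniqueness. The last assertion follows from \eqref{eq:moment} applied to $F=Y^0_<-Y^0_>=W_0Y^0_>$, since $pF\in\cW$.
\end{proof}

Define $X_>=D_>^{-1}Y_>$ and $X_<=D_<Y_<$, so that
\[ GX_>=X_<\quad\text{on }\ii\bR . \]
We write $X(p)$ and $Y(p)$ for the factors belonging to the half-plane which contains $p$. For each $\delta>0$, the function $X$ is bounded. With $\pm$ the sign of $\Re p$, the definitions give
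\begin{equation}\label{eq:X}
\begin{gathered}
X^\delta=\Theta^\delta Z\,Y^\delta,\qquad Z=2^{\mp1/4}e^{-\sigma\LL(\pm p)/4},\\
\Theta^\delta=\mm(\pm Q)^{\pm1/2}(1\pm Q)^{\sigma/4}\big(1+\OO(\delta)\big),
\end{gathered}
\end{equation}
because $\|\chi\phi\|_\cW=\OO(\delta)$. For $|Q|\le2$, Lemmas~\ref{lem:m} and~\ref{lem:Y} imply
\begin{equation}\label{eq:Xest}
\Theta^\delta,\,(\Theta^\delta)^{-1}=I+\OO(\eps(\jp)),\qquad |Z|,\,|Z^{-1}|\le C\jp^{1/4},\qquad Y^\delta=Y^0+\OO(\delta).
\end{equation}
Finally, \eqref{eq:d} shows that on each closed half-plane,
\begin{equation}\label{eq:Xcirc}
X^\circ:=\ell^{-\phi/2\pi}X\quad\text{and its inverse are expandable.}
\end{equation}
By Cauchy's estimates, these expansions may be differentiated in $p$ off the axis. In particular, they may be evaluated at $p=\mu_A^\delta$.

\subsection{Integral formula for the pole functions}

Define a $2\times2$ kernel $K(p;z)$ by its action on $h=(h_1,h_2)$:
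\[ K h=\frac{\ch\,h_1\,\Phi_p(x+\alpha_\rL,y)}{\cos(\alpha_\rL\ho+\phi)}\ \text{ on }\bS_\rL,\qquad Kh=\frac{\ch\,h_2\,\sigma\Phi_p(\alpha_\rR-x,y)}{\cos(\alpha_\rR\ho+\phi)}\ \text{ on }\bS_\rR . \]
The function $z\mapsto Kh$ has Riemann boundary values on the two outer walls. Its trace and jump are
\begin{equation}\label{eq:trace}
\mathbf t=\ch\,e^{\hg y}\,h,\qquad \mathbf j=\ch\,e^{\hg y}\,Gh .
\end{equation}

Let $\cC_\pm$ be the boundary of the sector $\{|\arg(\pm p)|\le\pi/4,\ |Q|\le2\}$, oriented upwards through $0$. It consists of two rays and, when $\delta>0$, an arc.

\begin{lem}\label{lem:kernel}
For $p\in\cC_\pm$ and $\pm y\le0$, we have $|K|\le Ce^{-c|p||z|}$ and $|G^{-1}|\le C$. On the rays, with $p$, $z$, $\alpha_\rL$ and the type of the edge held fixed,
\[ |\partial_\delta^nK|\le C_n|p|^ne^{-c|p||z|},\qquad |\partial_\delta^nG^{-1}|\le C_n|p|^n . \]
\end{lem}
\begin{proof}
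By symmetry, take $\Im p\ge0$ and $z\in\bS_\rL$. In the variable $Q$, the contour is a fixed compact set which avoids $\pm1$ and $\pm\sqrt2$. Away from $Q=0$, we have $\Im\omega>0$ and $\pm\Re\gamma>0$ on it. This includes $Q=\pm2+\ii0$, where $\tan(\omega/2)=\ii\sqrt{2/3}$. Near $Q=0$ we have $\omega\sim\gamma\sim\sqrt2Q$. Therefore
\[ \Im\ho\ge c|p|,\qquad \pm\Re\hg\ge c|p| . \]
Each $\zeta=\alpha_\star\ho+\phi$ lies in a fixed sector $\Im\zeta\ge c|\zeta|$, so $|1+e^{2\ii\zeta}|\ge c$.

The nonzero entries of $K$ are constant multiples of
\[ \ch\,e^{\hg y}\,e^{\ii\ho|x|}\,e^{\ii(\phi-\phi_i)}\,\frac{1\pm e^{2\ii(\ho(x+\alpha_\rL)+\phi_i)}}{1+e^{2\ii(\alpha_\rL\ho+\phi)}},\qquad i=1,2, \]
which gives the first bound. The bound on $G^{-1}$ follows in the same way from \eqref{eq:det}.

On the rays, the $n$th derivatives in $\delta$ of $\phi$ and $\ch$ are $\OO(|p|^n)$, and those of $\ho$ and $\hg$ are $\OO(|p|^{n+1})$. The latter functions occur only in exponentials of size $\OO(e^{-c|p|s})$, where they are multiplied by a length $s\ge0$. The extra factors $|p|s$ are absorbed by decreasing $c$.
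\end{proof}

For a label $A$, define
\[ h_A(p)=\frac{X_>(p)\,X(\mu_A)^{-1}\,\bb_A}{p-\mu_A}, \]
and continue it to the left half-plane by $X_>=G^{-1}X_<$. By \eqref{eq:X} and Lemma~\ref{lem:kernel}, for fixed $A$ we have $|h_A|\le C\jp^{-3/4}$ on $\cC_\pm$.

\begin{prop}\label{prop:integral}
Both on the lattice and in the continuum,
\begin{equation}\label{eq:integral}
P_A(z)=E_A(z)+\frac1{2\pi\ii}\int_{\cC_\pm}K(p;z)\,h_A(p)\,\ud p\qquad(\pm y\le0,\ z\ne0).
\end{equation}
If $\delta>0$ or $x\ne0$, the contour may be replaced by $\ii\bR$.
\end{prop}
\begin{proof}
Let $F$ denote the integral term. All poles of the integrand are real and have $|Q|\le\sqrt2$. This follows from Lemma~\ref{lem:modes} and \eqref{eq:det}, since $\Im(\alpha_\star\ho+\phi)\neq0$ elsewhere. For $\delta>0$ the integrand is $\OO(p^{-2})$ at infinity. For $\delta=0$ and $x\neq0$ it decays exponentially between $\ii\bR$ and $\cC_\pm$. This justifies the change of contour.

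By conjugation symmetry, $F$ has real components. It is s-holomorphic, or holomorphic, in each substrip, and satisfies the conditions on the outer walls.

We check \eqref{eq:slit} using \eqref{eq:trace}. For $\delta>0$ and $\ell y\in\mathbb Z+\frac12$,
\[ \ch\,e^{\hg y}=(1+\delta p/2)^{\ell y-1/2}(1-\delta p/2)^{-\ell y-1/2}. \]
This has no pole in the right half-plane if $y<0$, and none in the left half-plane if $y>0$. The same is true of $e^{py}$ when $\delta=0$. The function $h_A$ is holomorphic on the right and $Gh_A$ is holomorphic on the left, except for a simple pole at $\mu_A$ with residue $\bb_A$. Write $\mathbf e(y)=\ch(\mu_A)e^{\hg(\mu_A)y}\bb_A$. The residue theorem gives, for $F$,
\[ \mathbf t(y)=-\mathbf 1_{\mu_A>0}\,\mathbf e(y)\quad(y<0),\qquad \mathbf j(y)=\mathbf 1_{\mu_A<0}\,\mathbf e(y)\quad(y>0). \]
The mode $E_A$ has $(\mathbf t,\mathbf j)=(\mathbf e,0)$ if $\mu_A>0$, and $(\mathbf t,\mathbf j)=(0,-\mathbf e)$ if $\mu_A<0$. So $E_A+F$ satisfies \eqref{eq:slit}.

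Finally, Lemma~\ref{lem:kernel} gives $|F(z)|\le C\int_0^\infty(1+r)^{-3/4}e^{-cr|z|}\,\ud r\le C|z|^{-1/4}$. The uniqueness statements of Section~\ref{sec:functions} identify $E_A+F$ with $P_A$.
\end{proof}

\section{Scaling limit results}\label{sec:limit}

We now extract asymptotics from \eqref{eq:integral}. Each lattice quantity is compared with the continuum quantity for the same value of $\alpha_\rL$. By \eqref{eq:integral}, the latter is continuous in $\alpha_\rL$, so the limits in \cite[Section~4.4]{AKPR} are recovered when $\alpha_\rL\to\frac12$.

\subsection{Asymptotics of the pole functions}

\begin{thm}\label{thm:pole}
Fix a label $A$ and $r_0>1$.
\begin{itemize}
\item[(i)] On all edges with $|z|\le r_0$,
\[ |P_A^\delta(z)-P_A^0(z)|\le C\,\ell^{-1}|z|^{-5/4}\log(2+\ell|z|). \]
In particular, $\|P_A^\delta-P_A^0\|=\OO(\ell^{-1/4})$ on the cross-section.
\item[(ii)] There are functions $P_{A;n,j}$, depending only on $z$, on $\alpha_\rL$, and on whether the edge is horizontal or vertical, such that for each fixed $n_0$,
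\[ P_A^\delta(z)=\sum_{0\le j\le n<n_0}\frac{(\log\ell)^j}{\ell^n}\,P_{A;n,j}(z)+\OO\Big(\frac{(\log\ell)^{n_0}}{\ell^{n_0}}\Big) \]
uniformly on the edges with $1/r_0\le|z|\le r_0$. The $P_{A;n,j}$ are bounded there, and
\[ P_{A;n,n}=\frac{\kappa^n}{n!}\,(\partial_y-\mu_A^0)^nP_A^0 . \]
\item[(iii)] The function $P_{A;1,1}$ is holomorphic and not identically zero. Thus the maximal error on any fixed closed disc in the slit-strip has exact order $\ell^{-1}\log\ell$.
\end{itemize}
\end{thm}
\begin{proof}
For $|z|\le r_0$, the mode $E_A^\delta(z)$ is analytic in $\delta$. It therefore suffices to study the integral in \eqref{eq:integral}.

(i) By \eqref{eq:mu} and \eqref{eq:Xest}, the vector $X(\mu_A)^{-1}\bb_A$ differs from its continuum value by $\OO(\eps(1))$. Together with \eqref{eq:Xest} and Lemma~\ref{lem:kernel}, this gives on the rays
\[ |K^\delta h_A^\delta-K^0h_A^0|\le C\,\eps(\jp)\,\jp^{-3/4}e^{-c|p||z|}. \]
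Substituting $r=|p||z|$ shows that the integral of the right side obeys the stated bound. The arc, and the parts of the continuum rays beyond it, contribute $\OO(\ell^{1/4}e^{-c\ell|z|})$. This also obeys the bound, because $\ell|z|\ge\frac12$.

The $L^2$ estimate follows, since \eqref{eq:integral} gives $|P_A^0|\le C|z|^{-1/4}$ and $|\partial_xP_A^0|\le C|z|^{-5/4}$ on the cross-section.

(ii) The part of the contour with $|p|>\ell^{1/4}$ contributes $\OO(e^{-c\ell^{1/4}})$. On the rest, \eqref{eq:Xcirc} and Lemma~\ref{lem:kernel} show that the integrand has the form
\[ \exp\big(\delta\log\ell\cdot g^\delta(p)\big)\,f^\delta(p;z)\,e^{-c|p|},\qquad g^\delta(p)=\frac{\ell}{2\pi}\big(\phi(p)-\phi(\mu_A^\delta)\big). \]
Here $f^\delta$ is expandable uniformly in $z$, and $g^\delta$ is expandable with $g^0=\kappa(p-\mu_A^0)$. The argument of the exponential is bounded. We may therefore expand and integrate term by term, and then extend the integrals to the infinite rays.

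The coefficient of $(\delta\log\ell)^n$ in the integrand is $\frac{\kappa^n}{n!}(p-\mu_A^0)^nK^0h_A^0$. The formula for $P_{A;n,n}$ follows from $\partial_yK^0=pK^0$ and $(\partial_y-\mu_A^0)E_A^0=0$.

(iii) If $P_{A;1,1}\equiv0$, then $P_A^0$ is a multiple of $e^{-\ii\mu_A^0z}$, and is thus continuous across the slit. The two boundary conditions on the slit then give $P_A^0\equiv0$, which is false.
\end{proof}

\subsection{Asymptotics of the mode coefficients}

Write $\bb\wedge\bb'=b_1b_2'-b_2b_1'$ and $S_{BA}=\innprod{E_A}{\refl E_B}$. For $\nu,\mu\notin\ii\bR$, define
\[ \Delta(\nu,\mu)=\frac{X(\nu)X(\mu)^{-1}-\mathbf 1_{\Re\nu\,\Re\mu>0}\,I}{\nu-\mu}. \]
This is holomorphic also at $\nu=\mu$.

\begin{lem}\label{lem:N}
Let $\mu=\mu_A$ and $\nu=-\mu_B$. Both on the lattice and in the continuum,
\begin{equation}\label{eq:N}
N_{BA}=S_{BA}-\sgn(\nu)\;\bb_B\wedge\Delta(\nu,\mu)\,\bb_A .
\end{equation}
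If $\nu\mu<0$, then $S_{BA}=0$. If $\nu\mu>0$, then
\begin{equation}\label{eq:S}
(\nu-\mu)\,S_{BA}=-\sgn(\nu)\;\bb_B\wedge\bb_A .
\end{equation}
\end{lem}
\begin{proof}
First let $\delta>0$. Let $F$ be s-holomorphic in both substrips, with Riemann boundary values on the outer walls. Put $\mathcal I(y)=\innprod{F(\cdot+\ii y)}{\refl E_B(\cdot+\ii y)}$. Summing \eqref{eq:face} over a row of faces leaves only the terms on the line $x=0$:
\begin{equation}\label{eq:green}
\mathcal I(y+\tfrac\delta2)-\mathcal I(y-\tfrac\delta2)=\delta\,\ch(\nu)\,e^{-\hg(\nu)y}\;\bb_B\wedge\begin{cases}\mathbf j(y)&\text{if }\nu<0,\\ \mathbf t(y)&\text{if }\nu>0.\end{cases}
\end{equation}
We also use the identity $2\sinh\frac12(\gamma(\nu)-\gamma(p))=\delta\,\ch(\nu)\ch(p)(\nu-p)$.

For $F=E_A$, the function $\mathcal I$ is a single exponential, and \eqref{eq:green} becomes \eqref{eq:S}. The vanishing of $S_{BA}$ for $\nu\mu<0$ is the orthogonality of the modes.

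Now take the bounded function $F=P_A-E_A$. Then $\mathcal I(y)\to0$ as $\nu y\to+\infty$. Sum \eqref{eq:green} over $\nu y>0$, insert \eqref{eq:integral} and \eqref{eq:trace} with the contour $\ii\bR$, and sum the geometric series. The result is
\[ \mathcal I(0)=\bb_B\wedge\cP_<[Gh_A](\nu)\quad(\nu<0),\qquad \mathcal I(0)=-\bb_B\wedge\cP_>[h_A](\nu)\quad(\nu>0). \]
Each projection removes the pole at $\mu$ if it lies in the half-plane of $\nu$, and so equals $\Delta(\nu,\mu)\bb_A$. This proves \eqref{eq:N}.

For the continuum, keep $\alpha_\rL$ fixed, let the width tend to infinity through multiples of $\ell$, and use Theorem~\ref{thm:pole}(i). The same limit shows that $\innprod{P_A^0}{E_B^0}=\innprod{P_A^\delta}{E_B^\delta}$.
\end{proof}

\begin{thm}\label{thm:coef}
Fix labels $A,B$, and put $\phi_A=\arcsin\big(\mu_A^\delta/(\sqrt2\,\ell)\big)$, and similarly for $B$. There are coefficients $N_{BA;n}$, depending only on $\alpha_\rL$, with $N_{BA;0}=N_{BA}^0$, such that for each fixed $n_0$,
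\[ N_{BA}^\delta=\ell^{-(\phi_A+\phi_B)/2\pi}\Big(\sum_{n<n_0}N_{BA;n}\,\ell^{-n}+\OO(\ell^{-n_0})\Big). \]
In particular,
\[ N_{BA}^\delta=N_{BA}^0\Big(1-\kappa\,(\mu_A^0+\mu_B^0)\,\frac{\log\ell}{\ell}\Big)+\OO(\ell^{-1}). \]
\end{thm}
\begin{proof}
Let $f=\ell^{(\phi(\nu)-\phi(\mu))/2\pi}$, which is the prefactor in the statement. Define $\Delta^\circ$ like $\Delta$, with $X^\circ$ in place of $X$. Then
\[ \Delta=f\Delta^\circ+\mathbf 1_{\nu\mu>0}\,\frac{f-1}{\nu-\mu}\,I . \]
By \eqref{eq:S}, the last term contributes $(f-1)S_{BA}$ to \eqref{eq:N}. This is also true when $\nu=\mu$, since then $\bb_B\wedge\bb_A=0$ and $f=1$. Hence
\[ N_{BA}^\delta=f\,\big(S_{BA}-\sgn(\nu)\,\bb_B\wedge\Delta^\circ(\nu,\mu)\,\bb_A\big). \]
The second term in the bracket has an asymptotic power series in $\delta$ by \eqref{eq:Xcirc} and Cauchy's formula, uniformly also near $\nu=\mu$. The first term is a midpoint sum of a function analytic in $(x,\delta)$, so it has one by the Euler--Maclaurin formula.
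\end{proof}

\subsubsection*{All modes at once}
Let $\mathbf N_M$ be the matrix $(N_{BA})$ indexed by the labels $(\star,k)$ with $k<M$. We use the Euclidean operator norm.

\begin{thm}\label{thm:norm}
There are $c,C,M_0>0$, depending only on $\eta$, such that for $M_0\le M\le\min(\ell_\rL,\ell_\rR)$,
\[ c\,\frac M\ell\log\Big(2+\frac\ell M\Big)\le\big\|\mathbf N_M^\delta-\mathbf N_M^0\big\|\le C\,\frac M\ell\log\Big(2+\frac\ell M\Big). \]
In particular, the difference tends to zero if and only if $M=o(\ell)$.
\end{thm}
\begin{proof}
We bound the two terms of \eqref{eq:N} separately, and then prove the lower bound.

\emph{The term $S_{BA}$.} Put $s=(x-x_\star)/\alpha_\star\in[0,1]$, and let $\bar s$ be its value at the midpoint of the edge containing $x$. Write $\phi_k$ for the value of $\phi$ belonging to $E^\delta_{\star;k}$. On the cross-section,
\[ E_{\star;k}^\delta=\big(\alpha_\star^{-1/2}+\OO(\delta)\big)\big(\cos(\pi ks+\zeta),\,-\sin(\pi ks+\zeta+\phi_k)\big),\qquad \zeta=\pi k(\bar s-s)-\phi_k\bar s, \]
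with a prefactor independent of $s$. For $|k|<M$, both $\zeta$ and $\zeta+\phi_k$ are sums of at most three terms, each a function of $k$ times a function of $s$, of size $\OO(M\delta)$. Expand the exponentials of these phases in power series, and use $\|\sum c_ke^{\ii\pi ks}\|_{L^2(0,1)}\le\sqrt2\,\|(c_k)\|$. It follows that the isometries $(c_k)_{|k|<M}\mapsto\sum c_kE_{\star;k}$ for the lattice and the continuum differ by $\OO(M\delta)$ in norm. The same then holds for the matrices $(S_{BA})$.

\emph{The term with $\Delta$.} Let $|\nu|,|\mu|\ge c$, and put $\varpi=|\nu/\mu|^{1/4}+|\mu/\nu|^{1/4}$. We have
\[ |Z(\nu)Z(\mu)^{-1}|\le C\varpi,\qquad Y^0(\nu)Y^0(\mu)^{-1}=I+\OO(|\nu|^{-1}+|\mu|^{-1}). \]
Since $|\nu\mu|^{1/4}(|\nu|^{-1}+|\mu|^{-1})\le C\varpi$, we get $|X^0(\nu)X^0(\mu)^{-1}|\le C\varpi$. Suppose also that $|\nu|,|\mu|\le CM$, and that $|Q|\le2$ at both points. Then \eqref{eq:X} and \eqref{eq:Xest} give
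\begin{equation}\label{eq:XX}
X^\delta(\nu)X^\delta(\mu)^{-1}=\Theta^\delta(\nu)\big(X^0(\nu)X^0(\mu)^{-1}+\OO(\delta M^{1/2})\big)\Theta^\delta(\mu)^{-1}.
\end{equation}
This differs from $X^0(\nu)X^0(\mu)^{-1}$ by $\OO(\eps(M)\varpi)$.

Now divide by $\nu-\mu$. When $\nu$ is close to $\mu$, use the maximum principle on the disc $|\nu-\mu|\le|\mu|/2$. At the real points occurring in \eqref{eq:N}, we obtain
\[ |\Delta^\delta-\Delta^0|\le\frac{C\eps(M)\varpi}{|\nu|+|\mu|}. \]
For all real $\nu,\mu$ with $|\nu|,|\mu|\ge c$, the same argument and Cauchy's estimates give
\[ |\Delta^0|+|\nu\,\partial_\nu\Delta^0|+|\mu\,\partial_\mu\Delta^0|\le\frac{C\varpi}{|\nu|+|\mu|}. \]
Let $j,k$ be the mode numbers of $B,A$. By \eqref{eq:mu}, the lattice and continuum values of $\bb_B\wedge\Delta\bb_A$ differ by at most
\[ C\,\eps(M)\,\frac{(j/k)^{1/4}+(k/j)^{1/4}}{j+k}. \]
The last kernel is bounded on square summable sequences, by Schur's test with the sequence $k^{-1/2}$. This proves the upper bound.

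\emph{The lower bound.} Take $B=(\rL,j)$ and $A=(\rL,k)$, with $M/8\le j\le M/4$ and $M/2\le k<M$. Then $\mu<0<\nu$, and $N_{BA}=b_{B,2}\,b_{A,2}\,\Delta_{12}$. In the continuum,
\[ X^0(\nu)X^0(\mu)^{-1}=2^{-1/2}(k/j)^{\sigma/4}+\OO(M^{-1/2}). \]
Hence $\Delta^0_{12}\ge c/M$ if $M_0$ is large. The non-scalar part of $\Theta^\delta$ is $I+\OO(M\delta)$. So \eqref{eq:XX} and \eqref{eq:mu} give
\[ \frac{N_{BA}^\delta}{N_{BA}^0}=\mm\Big(\frac{\delta|\nu|}{\sqrt2}\Big)^{1/2}\mm\Big(\frac{\delta|\mu|}{\sqrt2}\Big)^{1/2}\big(1+\OO(M\delta)\big). \]
By \eqref{eq:mlocal}, this is at least $1+c\,\eps(M)$ when $M\le c_0\ell$, for a small constant $c_0$.

After changing the signs of some rows and columns, the difference matrix thus has a block with at least $cM$ rows and columns, all of whose entries are at least $c\,\eps(M)/M$. Its norm is at least $c\,\eps(M)$. For $M>c_0\ell$, use the block belonging to $c_0\ell$.
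\end{proof}

\subsection{Inner products of two pole functions}

These inner products are sensitive to the lattice scale near the tip. We first identify the continuum singularity there. By \eqref{eq:X}, for large $p$ in the right half-plane,
\begin{equation}\label{eq:htip}
h_A^0(p)=\theta_A\,(1,-1)\,p^{-3/4}+\OO(|p|^{-5/4})
\end{equation}
for some real $\theta_A$. The same expansion holds on $\cC_-$, where $\rho_\star\to\pm\ii$ exponentially fast. Hankel's formula applied to the trace of \eqref{eq:integral} shows that the \term{tip coefficient}
\[ \tau_A:=\lim_{y\downarrow0}\,\ii\,y^{1/4}P_A^0(\ii y)=\frac{\sqrt2\,\theta_A}{\Gamma(3/4)} \]
exists and is real.

It is nonzero for $A=(\rT,\frac12)$, for example. Indeed, by uniqueness, $P_A^0$ is then a constant multiple of $\sqrt{\varphi'}$, where $\varphi$ maps the slit-strip conformally onto the upper half-plane and sends the top extremity to infinity.

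\begin{thm}\label{thm:pp}
For fixed labels $A,A'$,
\[ \innprod{P_A^\delta}{P_{A'}^\delta}=\innprod{P_A^0}{P_{A'}^0}-\Xi\,\tau_A\tau_{A'}\,\ell^{-1/2}+\OO\big(\ell^{-1}(\log\ell)^2\big), \]
where, with $\mm$ as in \eqref{eq:m},
\[ \Xi=2^{-1/4}\,\Gamma(3/4)^2\bigg(\sqrt2-\frac1\pi\int_0^1\frac{\ud x}{\mm(x)\sqrt{x(1-x)}}\bigg)>0 . \]
\end{thm}
\begin{proof}
Expand both functions in the modes of the two legs. The singular modes contribute equally on the lattice and in the continuum. It remains to compare, for $\star=\rL,\rR$, the sums over $j$ of
\[ \Sigma_j=N_{BA}N_{BA'},\qquad B=(\star,j). \]
For $j$ larger than a constant, Lemma~\ref{lem:N} gives $N_{BA}=-\bb_B\wedge h_A(\nu)$, where $\nu=-\mu_B$. So \eqref{eq:htip} yields
\begin{equation}\label{eq:Sigma0}
\Sigma_j^0=\alpha_\star^{-1}\,\theta_A\theta_{A'}\,(\pi j/\alpha_\star)^{-3/2}+\OO(j^{-2}).
\end{equation}

\emph{Comparison of the terms.} Let $C\le p\le\sqrt2\,\ell$. Using \eqref{eq:X}, \eqref{eq:Xest}, and $\Pi_+h_A^0=\OO(p^{-5/4})$, we get
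\[ h_A^\delta(p)=\mm(Q)^{1/2}(1+Q)^{-1/4}\,h_A^0(p)+\OO(p^{-1/4}\,\delta\log\ell). \]
Cauchy's estimate and \eqref{eq:htip} give $(p^{3/4}h_A^0)'=\OO(p^{-3/2})$. Hence, by \eqref{eq:mu},
\[ h_A^0(\nu^\delta)=(\nu^\delta/\nu^0)^{-3/4}h_A^0(\nu^0)+\OO(j^{-1/4}\delta),\qquad \frac{\nu^\delta}{\nu^0}=\frac{\sqrt2\,Q}{\omega}\big(1+\OO(\delta)\big). \]
Regard $Q$, $\phi$, and $\ch$ as functions of $\omega\in[0,\pi]$, and put
\[ g(\omega)=\frac{\cos^2\phi}{\ch^2}\;\frac{\mm(Q)}{(1+Q)^{1/2}}\;\Big(\frac{\sqrt2\,Q}\omega\Big)^{-3/2}. \]
By Lemma~\ref{lem:m}, $g(0)=1$ and $|g'(\omega)|\le C\log(2\pi/\omega)$. Combining the above with \eqref{eq:beta}, we find
\[ \Sigma_j^\delta=g(\pi j/\ell_\star)\,\Sigma_j^0+\OO(j^{-1}\delta\log\ell)\qquad(j<\ell_\star). \]
For bounded $j$, the same estimate follows from Theorem~\ref{thm:coef}.

\emph{Summation.} The error terms sum to $\OO(\delta\log^2\ell)$. Up to this error, the difference of the two sums is
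\[ \sum_{j<\ell_\star}\big(g(\pi j/\ell_\star)-1\big)\Sigma_j^0-\sum_{j>\ell_\star}\Sigma_j^0 . \]
Insert \eqref{eq:Sigma0}. Its error term contributes $\OO(\delta+\sum_{j<\ell_\star}\eps(j)j^{-2})=\OO(\delta\log^2\ell)$. Its main term gives Riemann sums with mesh $\pi/\ell_\star$. By the bound on $g'$, replacing them with integrals costs $\OO(\delta\log\ell)$. Each leg therefore contributes
\[ \frac{\theta_A\theta_{A'}}{\pi\sqrt\ell}\bigg(\int_0^\pi\frac{g(\omega)-1}{\omega^{3/2}}\,\ud\omega-\int_\pi^\infty\frac{\ud\omega}{\omega^{3/2}}\bigg)=\frac{\theta_A\theta_{A'}}{\pi\sqrt\ell}\;2^{-1/4}J . \]
Here we changed variables by \eqref{eq:trig}, and
\[ J=\lim_{r\downarrow0}\Big(\int_r^1f(Q)\,\ud Q-2r^{-1/2}\Big),\qquad f(Q)=\mm(Q)\,(1-Q)^{1/2}\,Q^{-3/2}. \]

\emph{Evaluation of $J$.} By Lemma~\ref{lem:m}, the formula $\mm(Q)=(1-\ii\tan\phi)/\mm(-Q)$ continues $\mm$ to the whole upper half-plane, and $\mm\to\sqrt2$ at infinity. Apply Cauchy's theorem to $f$ on the upper half of the annulus $r<|Q|<1/r$, and take real parts. The contributions are as follows.
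\begin{itemize}
\item For real $Q$ with $|Q|>1$, the function $f$ is purely imaginary.
\item For $0<x<1$, we have $\Re f(-x)=-1/\big(\mm(x)\sqrt{x(1-x)}\big)$.
\item The small semicircle contributes $-2r^{-1/2}+o(1)$.
\item The large semicircle contributes $\sqrt2\,\pi+o(1)$, since $f\sim-\ii\sqrt2/Q$.
\end{itemize}
Hence
\[ J=\int_0^1\frac{\ud x}{\mm(x)\sqrt{x(1-x)}}-\sqrt2\,\pi . \]
Adding the two legs and using $2\theta_A\theta_{A'}=\Gamma(3/4)^2\tau_A\tau_{A'}$ gives the stated formula. Finally, $\mm\ge1$ on $(0,1)$ by \eqref{eq:m}. So $J\le(1-\sqrt2)\pi<0$, and $\Xi>0$.
\end{proof}

\begin{thebibliography}{AKPR}

\bibitem[AKP]{AKP} T.~Ameen, K.~Kyt\"ol\"a, and S.~C.~Park, \emph{Slit-strip Ising boundary conformal field theory 2: Scaling limits of fusion coefficients}, arXiv:2108.05105.

\bibitem[AKPR]{AKPR} T.~Ameen, K.~Kyt\"ol\"a, S.~C.~Park, and D.~Radnell, \emph{Slit-strip Ising boundary conformal field theory 1: Discrete and continuous function spaces}, arXiv:2009.13624.

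\bibitem[Ben]{Benes} C.~Bene\v{s}, \emph{Rates of convergence for the planar discrete Green's function in Pacman domains}, arXiv:2005.04514.

\bibitem[CG]{CG} K.~Clancey and I.~Gohberg, \emph{Factorization of Matrix Functions and Singular Integral Operators}, Birkh\"auser, 1981.

\bibitem[CHI]{CHI} D.~Chelkak, C.~Hongler, and K.~Izyurov, \emph{Correlations of primary fields in the critical Ising model}, arXiv:2103.10263.

\bibitem[CS]{CS} D.~Chelkak and S.~Smirnov, \emph{Universality in the 2D Ising model and conformal invariance of fermionic observables}, Invent. Math. 189 (2012), 515--580.

\bibitem[DZ]{DZ} P.~Deift and X.~Zhou, \emph{A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation}, Ann. of Math. 137 (1993), 295--368.

\bibitem[GK]{GK} I.~Gohberg and M.~Krein, \emph{Systems of integral equations on a half line with kernels depending on the difference of arguments}, Amer. Math. Soc. Transl. (2) 14 (1960), 217--287.

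\bibitem[HKZ]{HKZ} C.~Hongler, K.~Kyt\"ol\"a, and A.~Zahabi, \emph{Discrete holomorphicity and Ising model operator formalism}, arXiv:1211.7299.

\bibitem[Nob]{Noble} B.~Noble, \emph{Methods Based on the Wiener--Hopf Technique}, Pergamon Press, 1958.

\bibitem[PMR]{PMR} G.~Parez, A.~Morin-Duchesne, and P.~Ruelle, \emph{Bipartite fidelity of critical dense polymers}, arXiv:1902.02246.

\bibitem[SD]{SD} J.-M.~St\'ephan and J.~Dubail, \emph{Logarithmic corrections to the free energy from sharp corners with angle $2\pi$}, arXiv:1303.3633.

\bibitem[Smi]{Smirnov} S.~Smirnov, \emph{Towards conformal invariance of 2D lattice models}, Proceedings of the International Congress of Mathematicians, Madrid 2006, Vol.~II, 1421--1451.

\end{thebibliography}

\end{document}
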